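\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim}{Claim}

\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\aca}{\mathsf{ACA}_0}
\newcommand{\atrs}{\mathsf{ATR_0^{set}}}
\newcommand{\tl}{\vartriangleleft}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rng}{\operatorname{rng}}
\newcommand{\res}{\mathord{\restriction}}
\newcommand{\lft}{<_{\mathsf L}}

\title[Iterated $\Pi^1_1$-comprehension via minimal paths]{Collapsing principles and iterated $\Pi^1_1$-comprehension:\\ a proof via minimal paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Freund and Rathjen have shown that $\Pi^1_1$-recursion along an infinite well order~$\nu$ is equivalent to the well foundedness of $\nu$-fixed points of dilators, and to the existence of $\nu$ admissible sets above any given set. Their proof rests on an ordinal analysis of iterated admissibility. We give a short proof of the full theorem, in which the ordinal analysis is replaced by one induction over finite sequences. The argument does not presuppose the non-iterated case, and it covers finite~$\nu$ uniformly.
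\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

Many set existence axioms of reverse mathematics (see~\cite{simpson09}) can be recast as well ordering principles. For a first example, let $\omega(Z)$ be the lexicographic order on the finite non-increasing sequences in a linear order~$Z$. By a theorem of J.-Y.~Girard~\cite[Theorem~5.4.1]{girard87} and J.~Hirst~\cite{hirst94}, arithmetical comprehension is equivalent over~$\rca$ to the assertion that $Z\mapsto\omega(Z)$ preserves well foundedness. To reach $\Pi^1_1$-comprehension, one needs a principle whose input is a transformation of orders rather than a single order. Such a characterization was proved by A.~Freund~\cite{freund-equivalence,freund-computable}, following a proposal of M.~Rathjen~\cite{rathjen-atr}. In~\cite{FR}, Freund and Rathjen extended it to transfinite iterations of $\Pi^1_1$-comprehension. The purpose of the present paper is to give a simpler proof of their theorem.

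Two definitions are needed for the statement. The first goes back to Girard~\cite{girard-pi2}.

\begin{definition}\label{def:dilator}
A \emph{predilator} is an endofunctor $D$ on the category of linear orders and embeddings, together with finite sets $\supp(\sigma)\subseteq X$ for $\sigma\in D(X)$, such that each embedding $f:X\to Y$ satisfies
\[
\supp(D(f)(\sigma))=f[\supp(\sigma)],\qquad \rng(D(f))=\{\tau\in D(Y)\mid\supp(\tau)\subseteq\rng(f)\}.
\]
It is a \emph{dilator} if it maps well orders to well orders.
\end{definition}

For a suborder $X\subseteq Y$, we may and will identify $D(X)$ with the set of $\tau\in D(Y)$ that have support in~$X$. Predilators are coded by their restrictions to finite orders, as in~\cite{freund-computable}. Products of orders are compared lexicographically, first component first. We write $1+X$ for $X$ with a new least element~$\star$. If $a$ is a set, then $a<\tau$ means that all its elements lie below~$\tau$. Throughout, $\nu$ is a non-empty well order with least element~$0$. The next notion \cite[Definition~1.4]{FR} is an abstract form of the $\psi$-functions of W.~Buchholz~\cite{buchholz-new-system}.

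\begin{definition}\label{def:collapse}
Let $D$ be a predilator and $\pi:X\to\nu\times D(X)$ an order embedding. If $\pi(t)=(\alpha,\tau)$, then we write $t=\psi_\alpha\tau$, call $\alpha$ the \emph{level} of~$t$, and let $s\tl t$ mean $s\in\supp(\tau)$. Assume that $\tl$ is well founded. For $\alpha<\nu$ and $\tau\in D(X)$, recursion along~$\tl$ yields finite sets
\begin{equation}\label{eq:G}
G_\alpha(\tau)=\bigcup\big\{\{\sigma\}\cup G_\alpha(\sigma)\;\big|\;\psi_\beta\sigma\in\supp(\tau)\text{ and }\beta\geq\alpha\big\}\subseteq D(X).
\end{equation}
We call $X$ (with $\pi$) a \emph{$\nu$-fixed point} of~$D$ if all $\alpha$ and $\tau$ satisfy
\begin{equation}\label{eq:dom}
\psi_\alpha\tau\text{ is defined}\quad\Leftrightarrow\quad G_\alpha(\tau)<\tau.
\end{equation}
\end{definition}

As in~\cite{FR}, it is understood over~$\rca$ that $\tl$ has finite ranks, so that $G_\alpha$ is computable. Over~$\aca$ this follows from K\H{o}nig's lemma. Each predilator has a canonical $\nu$-fixed point~$\psi_\nu(D)$, which is constructed in Section~\ref{sect:terms}.

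For $Y\subseteq\nu\times\mathbb N$, put $Y_\alpha=\{n\mid(\alpha,n)\in Y\}$ and $Y^\alpha=\{(\gamma,n)\in Y\mid\gamma<\alpha\}$. The principle of \emph{$\Pi^1_1$-recursion along~$\nu$} says that, for each $\Pi^1_1$-formula~$\varphi$ with arbitrary parameters, there is a set $Y$ with
\begin{equation}\label{eq:rec}
Y_\alpha=\{n\in\mathbb N\mid\varphi(n,\alpha,Y^\alpha)\}\qquad\text{for all }\alpha<\nu.
\end{equation}
By $\atrs$ we denote S.~Simpson's set theoretic version of arithmetical transfinite recursion, including the axiom of countability (see Section~\ref{sect:admissible}). We can now state the result to be proved.

\begin{theorem}[{cf.\ \cite[Theorem~1.6]{FR}}]\label{thm:main}
The theory $\rca$ proves that the following are equivalent for every non-empty well order~$\nu$:
\begin{enumerate}[label=(\roman*)]
\item $\Pi^1_1$-recursion along~$\nu$,
\item every dilator has a well founded $\nu$-fixed point,
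\item $\psi_\nu(D)$ is well founded for every dilator~$D$.
\end{enumerate}
In $\atrs$, where $\nu$ can be viewed as an ordinal, they are also equivalent to:
\begin{enumerate}[label=(\roman*),start=4]
\item for every set~$u$ there is a sequence $(A_\alpha)_{\alpha<\nu}$ of admissible sets that contain~$u$, with $A_\alpha\in A_\beta$ whenever $\alpha<\beta$.
\end{enumerate}
\end{theorem}

Freund and Rathjen prove this for infinite~$\nu$. They also obtain the first part for each externally fixed finite~$\nu$, and they expect but do not show that it holds uniformly in the finite case. Our proof makes no distinction between these cases.

The difficulty is to obtain sets from~(ii). In~\cite{FR} this takes five sections, which lead from (ii) to~(iv). They involve the earlier theorem for $\nu=1$, the Veblen hierarchy, search trees over a functorial constructible hierarchy, operator controlled derivations, and predicative as well as impredicative cut elimination. We know of no previous proof that avoids ordinal analysis, even for $\nu=1$. The later characterizations of $\Pi^1_1$-comprehension in~\cite{AFW,APW} invoke Freund's theorem, and recent work on related collapsing principles~\cite{FKM,jeon} again relies on controlled derivations.

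We go directly from (ii) to~(i). The idea is easiest to see for $\nu=1$, where the task is to find the leftmost path of an ill founded tree~$T$. Let $D(X)$ be the tree of finite attempts to build a path of~$T$ together with an $X$-valued ranking of the nodes to its left. If there is no leftmost path, then $D$ is a dilator. Now let $X$ be a well founded fixed point of~$D$. We can turn \emph{every} node $t\in T$ into an attempt $\hat t\in D(X)$, by giving rank $\psi_0\hat r$ to a node~$r$ to the left of~$t$. This embeds $T$ into the well order~$D(X)$, which is absurd. For general~$\nu$, we split the coordinates of~$T$ into $\nu$ levels and use $\psi_\alpha$ for the ranks on level~$\alpha$.

This argument, given in Section~\ref{sect:paths}, is the new part of the paper. It has the following antecedents. Leftmost paths were linked to $\Pi^1_1$-comprehension by A.~Marcone~\cite{marcone} and studied further by H.~Towsner~\cite{towsner}. Another minimality principle with $\nu$ levels, due to I.~K\v{r}\'i\v{z}, is analysed in~\cite{freund-kruskal}, where the reversal depends on~\cite{FR}. Trees of partial rankings are familiar from Shoenfield's absoluteness theorem and from the Girard--Normann proof that dilators are $\Pi^1_2$-complete (see~\cite{freund-pilot}). The strategy of turning a failed search into a dilator is that of~\cite{freund-equivalence,FR}.

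The other sections use known ideas. Sections~\ref{sect:terms} and~\ref{sect:wf} establish (iii)$\,\Rightarrow\,$(ii) and (i)$\,\Rightarrow\,$(iii) by shortened versions of arguments from~\cite{FR}. In particular, we do not need the uniqueness of fixed points. Section~\ref{sect:aca} secures arithmetical comprehension. Section~\ref{sect:admissible} proves (i)$\,\Leftrightarrow\,$(iv) by classical methods and concludes.

No result of~\cite{freund-equivalence,FR} is assumed. We use the Girard--Hirst theorem, the basic facts on admissible sets that are listed in Section~\ref{sect:admissible}, and two standard facts of~$\aca$ (see \cite[Lemmas~V.1.3 and~V.1.4]{simpson09}). To state them, consider finite or infinite sequences over a linear order. We write $s\lft t$ (`$s$ is left of~$t$') if there is an $i$ with $s\res i=t\res i$ and $s(i)<t(i)$. In the \emph{Kleene--Brouwer order} on finite sequences, $s<t$ means that $s\lft t$ or that $s$ properly extends~$t$.
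\begin{itemize}[leftmargin=3em]
\item[(KB)] A tree of finite sequences over a well order has an (infinite) path if and only if its Kleene--Brouwer order is ill founded.
\item[(NF)] Each $\Sigma^1_1$-formula in a set variable~$Z$ is equivalent to one of the form $\exists f\in\mathbb N^{\mathbb N}\,\forall m\,\theta(Z\res m,f\res m)$, where $\theta$ is bounded and retains the other variables.
\end{itemize}
Together, they turn a $\Pi^1_1$-formula into a linear order, uniformly computable in the free variables, that is well founded exactly when the formula holds.

\section{Existence of $\nu$-fixed points}\label{sect:terms}

In this section we work in~$\rca$ and fix a predilator~$D$. We recall the term system~$\psi_\nu(D)$ of \cite[Section~2]{FR} and check that it is a $\nu$-fixed point.

For a finite subset $a$ of a linear order~$Q$, let $e_a^Q:|a|=\{0,\ldots,|a|-1\}\to Q$ be its increasing enumeration. By Definition~\ref{def:dilator}, each $\tau\in D(Q)$ has a unique \emph{normal form} $\tau=D(e_a^Q)(\sigma)$ with $\sigma\in D(|a|)$ and $\supp(\sigma)=|a|$, namely with $a=\supp(\tau)$.

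\begin{definition}
The set $P$ of terms is generated as follows: if $a\subseteq P$ is finite, $\alpha<\nu$, and $\sigma\in D(|a|)$ has support~$|a|$, then $\psi_\alpha(a,\sigma)\in P$. By recursion on the depth of terms, let $\psi_\alpha(a,\sigma)\preceq\psi_\beta(b,\tau)$ hold if and only if $\preceq$ is a linear order on $c=a\cup b$ and we have $(\alpha,D(e_a^c)(\sigma))\leq(\beta,D(e_b^c)(\tau))$ in $\nu\times D(c)$.
\end{definition}

\begin{lemma}\label{lem:P}
The relation $\preceq$ is a linear order on~$P$, and we obtain an isomorphism $\pi:P\to\nu\times D(P)$ by setting $\pi(\psi_\alpha(a,\sigma))=(\alpha,D(e_a^P)(\sigma))$.
\end{lemma}
\begin{proof}
For $Q\subseteq P$, let $Q'$ be the set of terms $\psi_\alpha(a,\sigma)$ with $a\subseteq Q$. Assume that $\preceq$ is a linear order on~$Q$. Due to the normal forms, $\psi_\alpha(a,\sigma)\mapsto(\alpha,D(e_a^Q)(\sigma))$ is a bijection from $Q'$ to $\nu\times D(Q)$. It preserves and reflects inequalities, since each $D(a\cup b)$ is a suborder of~$D(Q)$. Hence $\preceq$ is a linear order on~$Q'$. By $\Pi^0_1$-induction, it is thus a linear order on each of the sets $\emptyset\subseteq\emptyset'\subseteq\emptyset''\subseteq\ldots$, and so on their union~$P$. Now take $Q=P=P'$.
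\end{proof}

For this map~$\pi$, the relation $s\tl\psi_\alpha(a,\sigma)$ amounts to $s\in a$. So (\ref{eq:G}) defines functions $G_\alpha$ on~$D(P)$.

\begin{definition}\label{def:psi}
The suborder $\psi_\nu(D)\subseteq P$ is given by recursion on terms: a term $t$ with $\pi(t)=(\alpha,\tau)$ belongs to it if and only if $\supp(\tau)\subseteq\psi_\nu(D)$ and $G_\alpha(\tau)<\tau$.
\end{definition}

\begin{proposition}\label{prop:exists}
The order $X=\psi_\nu(D)$ is a $\nu$-fixed point of~$D$.
\end{proposition}
\begin{proof}
As $X$ is closed under $\tl$-predecessors, $\pi$ restricts to an embedding of $X$ into $\nu\times D(X)$. The associated $\tl$ and $G_\alpha$ are the restrictions of those for~$P$. Any pair $(\alpha,\tau)\in\nu\times D(X)$ equals $\pi(t)$ for a unique $t\in P$, by Lemma~\ref{lem:P}. By Definition~\ref{def:psi}, we have $t\in X$ precisely if $G_\alpha(\tau)<\tau$. This is~(\ref{eq:dom}).
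\end{proof}

\section{From $\Pi^1_1$-recursion to well foundedness}\label{sect:wf}

Like \cite[Section~3]{FR}, the following proof is based on Buchholz' distinguished sets~\cite{buchholz-distinguished}. We show directly that these exhaust the fixed point.

\begin{theorem}[$\rca$]\label{thm:wf}
Given $\Pi^1_1$-recursion along~$\nu$, every $\nu$-fixed point $X$ of a dilator~$D$ is well founded.
\end{theorem}
\begin{proof}
Arithmetical comprehension is available, since $\nu$ is non-empty. We define sets $W_\alpha$ of elements of level~$\alpha$ by $\Pi^1_1$-recursion. Given $W_\beta$ for $\beta<\alpha$, first define $C_\alpha\subseteq X$ by recursion along~$\tl$, stipulating
\[
\psi_\beta\sigma\in C_\alpha\quad\Leftrightarrow\quad
\begin{cases}
\psi_\beta\sigma\in W_\beta & \text{if }\beta<\alpha,\\
\supp(\sigma)\subseteq C_\alpha & \text{if }\beta\geq\alpha.
\end{cases}
\]
Then let $W_\alpha$ be the well founded part of the suborder $\{t\in C_\alpha\mid t\text{ has level }\alpha\}$, i.\,e., the set of its elements that start no infinite descending sequence in it. The union $W=\bigcup_{\alpha<\nu}W_\alpha$ is well founded, because the levels in a descending sequence are eventually constant. So $D(W)\subseteq D(X)$ is well founded as well.

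\begin{claim}
We have $W\subseteq C_\alpha$ for all $\alpha<\nu$.
\end{claim}

We first show by $\tl$-induction on~$t$ that $t\in C_\beta$ implies $t\in C_\alpha$ for all $\alpha\leq\beta$. Let $t=\psi_\gamma\tau\in C_\beta$. If $\gamma<\alpha$, then both memberships mean $t\in W_\gamma$. If $\alpha\leq\gamma<\beta$, then $t\in W_\gamma\subseteq C_\gamma$ yields $\supp(\tau)\subseteq C_\gamma$. If $\beta\leq\gamma$, then $\supp(\tau)\subseteq C_\beta$. In the last two cases, the induction hypothesis gives $\supp(\tau)\subseteq C_\alpha$ and hence $t\in C_\alpha$. The claim follows, as we have $W_\beta\subseteq C_\beta\subseteq C_\alpha$ for $\beta\geq\alpha$, while $W_\beta\subseteq C_\alpha$ holds by definition for $\beta<\alpha$.

\begin{claim}
If $\tau\in D(W)$, then $\psi_\alpha\tau\in W$ holds for all $\alpha$ such that $\psi_\alpha\tau$ is defined.
\end{claim}

We use main induction on~$\tau$ in the well order~$D(W)$. Fix $\alpha$ such that $t=\psi_\alpha\tau$ is defined. By side induction along~$\tl$, we show that each $s=\psi_\beta\sigma$ satisfies
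\begin{equation}\label{eq:side}
s\in C_\alpha\text{ and }\beta\geq\alpha\text{ and }\{\sigma\}\cup G_\alpha(\sigma)<\tau\quad\Rightarrow\quad s\in W.
\end{equation}
Assume the premise and consider $r=\psi_\gamma\rho\in\supp(\sigma)\subseteq C_\alpha$. If $\gamma<\alpha$, then $r\in W$ holds by the definition of~$C_\alpha$. Otherwise (\ref{eq:G}) gives $\{\rho\}\cup G_\alpha(\rho)\subseteq G_\alpha(\sigma)<\tau$, and $r\in W$ holds by the side induction hypothesis. Thus $\sigma\in D(W)$. Since $\sigma<\tau$, the main induction hypothesis yields $s\in W$, which proves~(\ref{eq:side}).

By the first claim we have $\supp(\tau)\subseteq C_\alpha$, so that $t\in C_\alpha$. Any $s=\psi_\alpha\sigma\in C_\alpha$ below~$t$ satisfies $G_\alpha(\sigma)<\sigma<\tau$ by~(\ref{eq:dom}), and hence lies in~$W_\alpha$ by~(\ref{eq:side}). Therefore $t$ lies in the well founded part~$W_\alpha$ as well.

The second claim says that $t\in W$ holds whenever all $s\tl t$ lie in~$W$. By induction along~$\tl$, we conclude that $X$ is equal to the well order~$W$.
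\end{proof}

\section{A first step: arithmetical comprehension}\label{sect:aca}

Before we can use (KB) and (NF) to derive (i) from (ii), we have to reach~$\aca$. The dilator in the following proof is taken from \cite[Proposition~4.3]{FR}.

\begin{proposition}[$\rca$]\label{prop:aca}
If every dilator has a well founded $\nu$-fixed point, then arithmetical comprehension holds.
\end{proposition}
\begin{proof}
By the Girard--Hirst theorem, it suffices to show that $\omega(Z)$ is well founded for a given well order~$Z$. Put $D(X)=1+Z\times X$, with the obvious action on embeddings and with $\supp(\star)=\emptyset$ and $\supp((z,x))=\{x\}$. This is a dilator, since $\rca$ proves that products of well orders are well founded. Let $X$ be a well founded $\nu$-fixed point. Define $e:\omega(Z)\to D(X)$ by
\[
e(\langle\rangle)=\star,\qquad e(\langle z\rangle^\frown s)=(z,\psi_0e(s)),
\]
with default value~$\star$ in case $\psi_0e(s)$ is undefined. By $\Pi^0_1$-induction on~$n$, we show the following for sequences $s$ of length at most~$n$: the map $e$ is strictly increasing on them, $G_0(e(s))$ consists of the values $e(r)$ for the proper final segments $r$ of~$s$, and $\psi_0e(s)$ is defined. The first two assertions are immediate from the induction hypothesis, as $\psi_0$ is increasing and by~(\ref{eq:G}). They entail the third by~(\ref{eq:dom}), because a non-increasing sequence is lexicographically greater than its proper final segments. Hence $s\mapsto\psi_0e(s)$ embeds $\omega(Z)$ into the well order~$X$.
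\end{proof}

\section{From collapsing functions to minimal paths}\label{sect:paths}

In this section we prove the crucial implication from (ii) to~(i). We work in~$\aca$. Let $\mathbb N_\infty$ be the well order $\mathbb N$ with a new greatest element~$\infty$. Fix a tree $T$ of finite sequences over~$\mathbb N_\infty$ that has the constant sequence $\langle\infty,\infty,\ldots\rangle$ as a path. Also fix a function that assigns a \emph{level} in~$\nu$ to each position $i\in\mathbb N$.

For a finite or infinite sequence~$t$ of length~$|t|$, let $t[\alpha]$ result from $t$ when the entries at all positions of level above~$\alpha$ are replaced by~$\infty$. Since $\infty$ is maximal, we have
\begin{equation}\label{eq:trunc}
\alpha\leq\beta\quad\Rightarrow\quad t[\beta]\lft t[\alpha]\ \text{ or }\ t[\beta]=t[\alpha].
\end{equation}
Note also that $\lft$ is transitive, and that $s\lft t$ persists when $t$ is extended.

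\begin{definition}
For finite or infinite sequences with $|r|\leq|t|$, we say that $r$ \emph{undercuts $t$ at level~$\alpha$} if
\[
r=r[\alpha]\lft t[\alpha]\qquad\text{and}\qquad r(i)=t(i)\text{ for all $i<|r|$ of level below }\alpha.
\]
A path of~$T$ is \emph{minimal} if no path of $T$ undercuts it at any level.
\end{definition}

Enumerate $\nu\times T$ as $(\alpha_k,r_k)_{k\in\mathbb N}$ in such a way that $|r_k|\leq k$, by repeating the pair $(0,\langle\rangle)$ where necessary. Call $k$ \emph{active in~$t$} if $k<|t|$ and $r_k$ undercuts $t$ at level~$\alpha_k$. For $k<|t|$, this depends on $t\res k$ only.

\begin{definition}\label{def:D}
For a linear order~$X$, let $D(X)$ consist of all sequences
\[
\big\langle(t(0),x_0),\ldots,(t(n-1),x_{n-1})\big\rangle\qquad\text{with $t\in T$, $n=|t|$ and $x_k\in1+X$}
\]
that satisfy the following condition:
\begin{equation}\label{eq:rank}
\text{if $j,k$ are active in $t$, $\alpha_j=\alpha_k$, and $r_j$ properly extends $r_k$, then $x_j<x_k$.}
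\end{equation}
This is a tree over $\mathbb N_\infty\times(1+X)$, which we equip with the Kleene--Brouwer order. The support of a sequence is the set of its components $x_k\neq\star$. For an embedding~$f$, the map $D(f)$ applies $f$ to these components.
\end{definition}

Both (\ref{eq:rank}) and the Kleene--Brouwer order refer to the $x_k$ only via comparisons between them. Hence $D$ is a predilator.

\begin{lemma}\label{lem:dilator}
If $T$ has no minimal path, then $D$ is a dilator.
\end{lemma}
\begin{proof}
Assume that $D(X)$ is ill founded for a well order~$X$. By (KB), the tree $D(X)$ has a path $(p(k),x_k)_{k\in\mathbb N}$. Then $p$ is a path of~$T$, so some path $q$ undercuts it at some level~$\alpha$. Let $k(n)$ be the least index of the pair $(\alpha,q\res n)$. For all large~$n$, the node $q\res n$ undercuts $p$ at level~$\alpha$, so that $k(n)$ is active in~$p$. By~(\ref{eq:rank}) we get $x_{k(n+1)}<x_{k(n)}$ for all large~$n$, which is impossible in the well order $1+X$.
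\end{proof}

The next lemma takes the place of the ordinal analysis.

\begin{lemma}\label{lem:key}
If $X$ is a $\nu$-fixed point of~$D$, then the Kleene--Brouwer order on~$T$ embeds into~$D(X)$.
\end{lemma}
\begin{proof}
By recursion on the length of $t\in T$, define $\hat t=\langle(t(k),x_k)\mid k<|t|\rangle$ with
\[
x_k=\begin{cases}
\psi_{\alpha_k}\hat r_k & \text{if $k$ is active in $t$, $\hat r_k\in D(X)$, and $\psi_{\alpha_k}\hat r_k$ is defined},\\
\star & \text{otherwise}.
\end{cases}
\]
The recursion is justified by $|r_k|\leq k<|t|$. As $x_k$ depends on $t\res k$ only, the map $t\mapsto\hat t$ preserves both proper extension and~$\lft$. So it preserves the Kleene--Brouwer order, and it remains to show that its values lie in~$D(X)$. We prove the following by induction on~$|t|$, simultaneously for all $t\in T$ and $\alpha<\nu$:
\begin{enumerate}[label=(\alph*)]
\item $\hat t\in D(X)$,
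\item $G_\alpha(\hat t)\subseteq\{\hat r\mid r\in T\text{ and }r\lft t[\alpha]\}$,
\item if $t=t[\alpha]$, then $\psi_\alpha\hat t$ is defined.
\end{enumerate}
If $k$ is active in~$t$, then $r_k=r_k[\alpha_k]$ is shorter than~$t$. By (a) and (c) for~$r_k$, we thus have $x_k=\psi_{\alpha_k}\hat r_k$ for every active~$k$.

(a) For $j$ and $k$ as in~(\ref{eq:rank}), the sequence $\hat r_j$ properly extends~$\hat r_k$. This yields $\hat r_j<\hat r_k$ and then $x_j<x_k$, since $\psi_{\alpha_j}=\psi_{\alpha_k}$ is increasing.

(b) By~(\ref{eq:G}), the set $G_\alpha(\hat t)$ is the union of the sets $\{\hat r_k\}\cup G_\alpha(\hat r_k)$ for the active $k$ with $\alpha_k\geq\alpha$. Fix such a~$k$. From $r_k\lft t[\alpha_k]$ and~(\ref{eq:trunc}) we get $r_k\lft t[\alpha]$, which takes care of~$\hat r_k$. By the induction hypothesis, any element of $G_\alpha(\hat r_k)$ has the form $\hat r$ with $r\lft r_k[\alpha]$. If $\alpha_k=\alpha$, then $r_k[\alpha]=r_k\lft t[\alpha]$. If $\alpha_k>\alpha$, then $r_k[\alpha]$ is an initial segment of~$t[\alpha]$, since $r_k$ agrees with $t$ below level~$\alpha_k$. In both cases we obtain $r\lft t[\alpha]$.

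(c) For $t=t[\alpha]$, part~(b) yields $G_\alpha(\hat t)<\hat t$. Now apply~(\ref{eq:dom}).
\end{proof}

Let us point out where the levels are used. For $t=t[\alpha]$ and an active $k$ with $\alpha_k<\alpha$, the node $r_k$ may well lie to the right of~$t$, so that $\hat r_k>\hat t$. This does no harm, because $G_\alpha$ ignores the ranks of level below~$\alpha$.

\begin{proposition}\label{prop:minimal}
If every dilator has a well founded $\nu$-fixed point, then $T$ has a minimal path.
\end{proposition}
\begin{proof}
Otherwise $D$ is a dilator, by Lemma~\ref{lem:dilator}. Take a well founded $\nu$-fixed point~$X$. Then $D(X)$ is well founded. By Lemma~\ref{lem:key}, so is the Kleene--Brouwer order on~$T$. But $T$ has a path.
\end{proof}

To obtain $\Pi^1_1$-recursion, it remains to choose $T$ and the levels.

\begin{theorem}[$\rca$]\label{thm:reversal}
If every dilator has a well founded $\nu$-fixed point, then $\Pi^1_1$-recursion along~$\nu$ holds.
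\end{theorem}
\begin{proof}
By Proposition~\ref{prop:aca} we may argue in~$\aca$. Given a $\Pi^1_1$-formula~$\varphi$, use (NF) to write
\[
\neg\varphi(n,\alpha,Z)\quad\Leftrightarrow\quad\exists f\in\mathbb N^{\mathbb N}\,\forall m\,\theta(n,\alpha,Z\res m,f\res m).
\]
An $f$ as on the right will be called a \emph{witness} against $\varphi(n,\alpha,Z)$. Via a bijection, we identify positions with triples $(\alpha,n,m)\in\nu\times\mathbb N\times\mathbb N$, where $(\alpha,n,m)$ has level~$\alpha$. An infinite sequence $p$ over~$\mathbb N_\infty$ then consists of columns $p_{\alpha,n}=p(\alpha,n,\cdot)$. Put
\[
Y(p)=\{(\alpha,n)\mid p_{\alpha,n}(0)=\infty\}.
\]
Call $p$ \emph{sound} if each column $p_{\alpha,n}$ is either constantly~$\infty$ or a witness against $\varphi(n,\alpha,Y(p)^\alpha)$. Any failure of soundness is visible on finitely many entries of~$p$: either a column has both a finite and an infinite entry, or a column with finite entries violates an instance of~$\theta$. The sound sequences are thus the paths of the tree~$T$ of finite sequences on which no failure is visible. The constant sequence with value $\infty$ is sound. So Proposition~\ref{prop:minimal} provides a minimal path~$p$. We show that $Y=Y(p)$ satisfies~(\ref{eq:rec}).

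If $n\notin Y_\alpha$, then $p_{\alpha,n}$ is a witness against $\varphi(n,\alpha,Y^\alpha)$. Now let $n\in Y_\alpha$, so that $p_{\alpha,n}$ is constantly~$\infty$. Suppose that there is a witness $f$ against $\varphi(n,\alpha,Y^\alpha)$. Let $q$ result from $p[\alpha]$ when the column with index $(\alpha,n)$ is replaced by~$f$. Then $q$ is sound, since we have $Y(q)^\gamma=Y^\gamma$ for all $\gamma\leq\alpha$, while the columns of $q$ above level~$\alpha$ are constantly~$\infty$. Furthermore, we have $q=q[\alpha]\lft p[\alpha]$, and $q$ agrees with $p$ below level~$\alpha$. So $q$ undercuts~$p$, against minimality. Hence $\varphi(n,\alpha,Y^\alpha)$ holds.
\end{proof}

\section{Comprehension, admissible sets, and the main theorem}\label{sect:admissible}

In this section we show that (i) and~(iv) are equivalent, which no longer involves dilators. We work in~$\atrs$ (see~\cite[Section~VII.3]{simpson09}). In this theory the primitive recursive set functions~\cite{jensen-karp} are total, every set is countable, and every well founded relation $R$ has a collapse, i.\,e., a function $c$ with $c(x)=\{c(y)\mid y\mathrel Rx\}$ (axiom beta). Admissible sets are the transitive models of Kripke--Platek set theory. We need two basic properties of an admissible set $A\ni\omega$ (see~\cite{barwise,jaeger}):
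\begin{enumerate}[label=(A\arabic*),leftmargin=3em]
\item $A$ is closed under each primitive recursive set function. In particular, it is closed under relative computability.
\item If a well founded relation lies in~$A$, then so does its collapse.
\end{enumerate}
The first holds by $\Sigma$-recursion in~$A$. For the second, take the collapse given by axiom beta. By induction along the relation and $\Sigma$-replacement in~$A$, its restriction to the downward closure of any point lies in~$A$. One more use of $\Sigma$-replacement yields~(A2).

For $Z\subseteq\omega$, define the relativized constructible hierarchy by the primitive recursion
\[
L_\gamma(Z)=\omega\cup\{Z\}\cup\textstyle\bigcup_{\delta<\gamma}\operatorname{Def}(L_\delta(Z)),
\]
where $\operatorname{Def}(a)$ consists of the sets definable over $(a,\in)$. Here and below, definitions may involve parameters. The next lemma is a form of the classical fact that $L_{\omega_1^Z}(Z)$ is admissible. We include a proof to show that it is available in our base theory. It is an overspill argument in the tradition of J.~Harrison's pseudo-well-orders~\cite{harrison} and F.~Ville's truncation lemma (see~\cite{barwise}).

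\begin{lemma}\label{lem:next}
There is a linear order $I(Z)$, uniformly computable from $Z\subseteq\omega$, with the following property: if the well founded part of $I(Z)$ exists and has order type~$\kappa$, then $L_\kappa(Z)$ is admissible and contains $\omega$ and~$Z$.
\end{lemma}
\begin{proof}
By a \emph{$Z$-hierarchy} on a linear order~$I$, we mean a countable extensional end extension $(M,E)$ of $(L_0(Z),\in)$ with subsets $M_c\subseteq M$ for $c\in I$, such that the following holds:
\begin{enumerate}[label=(\alph*)]
\item Each set definable over some $(M_d,E)$ is the $E$-extension of an element of~$M$.
\item The set $M_c$ consists of $L_0(Z)$ and the elements from~(a) for all $d<c$.
\item Each non-empty subset of $I$ that is definable in the two-sorted structure $(M,E,I,<,\{(x,c)\mid x\in M_c\})$ has a least element.
\end{enumerate}
These conditions are arithmetical in $Z$, the structure and its satisfaction relation. So the existence of a $Z$-hierarchy on~$I$ is a $\Sigma^1_1$-statement. It is true when $I$ is a well order, say of type~$\gamma$, as we can take $L_\gamma(Z)$ with its stages.

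Let $I^Z_{e,n}$ be the relation computed by the $e$-th program with oracle~$Z$ and additional input~$n$. By (NF) and (KB), there is an $e$ such that, for all $n$ and~$Z$, the relation $I^Z_{e,n}$ is a linear order with
\[
I^Z_{e,n}\text{ is ill founded}\quad\Leftrightarrow\quad I^Z_{n,n}\text{ is a linear order that carries a $Z$-hierarchy}.
\]
Put $I=I(Z)=I^Z_{e,e}$. If $I$ were well founded, it would carry a $Z$-hierarchy and thus be ill founded. So $I$ is ill founded, and by the equivalence it carries a $Z$-hierarchy.

Let $W$ be the well founded part of~$I$, of type~$\kappa$. The set $I\setminus W$ is non-empty and has no least element. By~(c), the order $I$ has a least element, and each $c\in W$ has an immediate successor, which again lies in~$W$. So $\kappa$ is a limit. By~(b), the set $N=\bigcup_{c\in W}M_c$ is closed under $E$-predecessors, and $E$ is well founded on it. Let us identify $N$ with its transitive collapse. An induction based on (a) and~(b) yields $M_c=L_\gamma(Z)$ when $c$ is the $\gamma$-th element of~$W$. Hence $(M,E)$ is an end extension of $N=L_\kappa(Z)$.

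As $\kappa$ is a limit, $N$ contains $\omega$ and $Z$ and satisfies all Kripke--Platek axioms except possibly $\Delta_0$-collection. To verify the latter, assume $N\vDash\forall x\in a\,\exists y\,\theta(x,y)$ for a $\Delta_0$-formula $\theta$ with parameters in~$N$. Note that $\theta$ is absolute between $N$ and~$M$. The definable set
\[
\{c\in I\mid\text{for each $x\mathrel Ea$ there is a $y\in M_c$ with }(M,E)\vDash\theta(x,y)\}
\]
contains every $c\in I\setminus W$, as these satisfy $N\subseteq M_c$. Its least element~$c$, which exists by~(c), must therefore lie in~$W$. Then $M_c\in N$ is the required bound.
\end{proof}

For $\nu=1$, the following equivalence is due to G.~J\"ager~\cite{jaeger}. The second half of the proof is the standard argument that also appears in \cite[Proposition~9.2]{FR}.

\begin{proposition}[$\atrs$]\label{prop:admissible}
Statements (i) and (iv) of Theorem~\ref{thm:main} are equivalent.
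\end{proposition}
\begin{proof}
By countability and axiom beta, we can view $\nu$ both as an ordinal and as a well order on a subset of~$\omega$.

Assume (i) and consider a set~$u$. Let $U\subseteq\omega$ code the order~$\nu$ and a copy of the membership relation on the transitive closure of~$\{u\}$. By $\Pi^1_1$-recursion we find a $Y$ such that each $Y_\alpha$ is the well founded part of $I(Z_\alpha)$, where $Z_\alpha=U\oplus Y^\alpha$. Axiom beta, applied to the disjoint union of the well orders~$Y_\alpha$, yields the sequence of their order types~$\kappa_\alpha$. The sets $A_\alpha=L_{\kappa_\alpha}(Z_\alpha)$ are admissible by Lemma~\ref{lem:next}. They contain $U$ and hence~$u$, by (A1) and~(A2). For $\alpha<\beta$, the set $Z_\alpha$ and the well order $Y_\alpha$ are computable from $Z_\beta\in A_\beta$. We get $\kappa_\alpha\in A_\beta$ by~(A2) and then $A_\alpha\in A_\beta$ by~(A1).

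Now assume (iv) and consider a $\Pi^1_1$-formula~$\varphi$. Let $K(n,\alpha,Z)$ be a linear order, uniformly computable in its arguments and the parameters of~$\varphi$, that is well founded exactly when $\varphi(n,\alpha,Z)$ holds. Let $u$ contain $\omega$, these parameters, both copies of~$\nu$ and the isomorphism between them. For any set~$A$, define $Y[A]$ by the recursion
\[
Y[A]_\alpha=\{n\mid\text{$A$ contains an isomorphism of $K(n,\alpha,Y[A]^\alpha)$ with an ordinal}\}.
\]
This set is primitive recursive in $A$ and the listed elements of~$u$. By (A1) and~(A2), any admissible $A\ni u$ satisfies
\begin{equation}\label{eq:correct}
Y[A]^\alpha\in A\quad\Rightarrow\quad Y[A]_\alpha=\{n\mid\varphi(n,\alpha,Y[A]^\alpha)\}.
\end{equation}
Take $(A_\alpha)_{\alpha<\nu}$ as in~(iv). Use (iv) again to get an admissible $A_\nu$ that contains this sequence, and put $Y=Y[A_\nu]$. We show $Y^\alpha\in A_{\alpha+1}$ by induction on $\alpha<\nu$. For $\gamma<\alpha$, the induction hypothesis gives $Y^\gamma\in A_{\gamma+1}\subseteq A_\alpha\subseteq A_\nu$. So if $Y[A_\alpha]^\gamma=Y^\gamma$, then (\ref{eq:correct}) for $A_\alpha$ and $A_\nu$ yields $Y[A_\alpha]_\gamma=Y_\gamma$. By a side induction on~$\gamma$ we obtain $Y^\alpha=Y[A_\alpha]^\alpha$. This set lies in $A_{\alpha+1}$ by~(A1), which completes the induction. In particular we have $Y^\alpha\in A_\nu$ for all $\alpha<\nu$. So (\ref{eq:correct}) shows that $Y$ satisfies~(\ref{eq:rec}).
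\end{proof}

It only remains to collect the implications.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
By Proposition~\ref{prop:exists}, the order $\psi_\nu(D)$ is a $\nu$-fixed point of~$D$. Hence (i) implies~(iii) by Theorem~\ref{thm:wf}, and (iii) implies~(ii). Theorem~\ref{thm:reversal} leads from (ii) back to~(i). All of this was proved in~$\rca$. Over~$\atrs$, Proposition~\ref{prop:admissible} adds the equivalence with~(iv).
\end{proof}

\end{document}
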